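# Quantum Superpositions of a Mirror: an Open Systems Analysis beyond White Gaussian Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassi, Ippoliti and Adler computed the fringe visibility of the mirror experiment of Marshall, Simon, Penrose and Bouwmeester for white, frictionless noise coupled linearly to the mirror. We obtain the visibility, with an explicit nonperturbative error bound, for every Lindblad dynamics of the mirror. We do the same for nonlinear coupling to a homogeneous Gaussian quantum field with memory and dissipation. The error vanishes for their model. With the proposed parameters, dissipative CSL at any noise temperature cannot exceed the white-noise visibility loss by more than 3%. Colored CSL with any cutoff cannot exceed it by more than 1%, provided the mirror stays cold. Finally, we bound the loss due to an arbitrary thermal environment, Gaussian or not, in terms of its temperature and the mirror's linear response. This bound is attained in the high-temperature limit.

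---

An interference experiment with a massive body tests quantum mechanics only if one can calculate the loss of contrast caused by each proposed modification of the theory, and by the environment. The available calculations rely on exact solvability, which is generally lost when noise of finite correlation length has friction or memory.

In the proposal of Marshall *et al.* [1], one photon is shared equally between two cavities, $A$ and $B$. In cavity $A$ it pushes a mirror of mass $M$ and frequency $\omega$ with a force $F$. The mirror Hamiltonians in the two branches are

$$H^B=\frac{p^2}{2M}+\frac{M\omega^2q^2}{2},\qquad H^A=H^B-Fq. \tag{1}$$

We write $T=2\pi/\omega$, $\sigma=(\hbar/2M\omega)^{1/2}$ and $\kappa=F\sigma/\hbar\omega$. The largest separation of the branches is $\ell=4\kappa\sigma=2F/M\omega^2$. If $\frac12\rho_{OD}$ is the block $\langle A|\rho|B\rangle$ of the joint state, the photon's coherence is $f=\mathrm{Tr}\,\rho_{OD}$ and the visibility is $\nu=|f|$.

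For a mirror initially in its ground state and subject to the term $-\frac12\eta[q,[q,\rho]]$, Bassi, Ippoliti and Adler [2] found

$$f=e^{i\kappa^2(\omega t-\sin\omega t)-\kappa^2(1-\cos\omega t)}\;e^{-\frac3{16}\eta\ell^2\left(t-\frac{4\sin\omega t}{3\omega}+\frac{\sin2\omega t}{6\omega}\right)}. \tag{2}$$

Thus $\nu(T)=e^{-\Lambda_0}$, with $\Lambda_0=\frac3{16}\eta\ell^2T$.

Later work added temperature and linear friction [3], general Gaussian dynamics [4], and Galilean-invariant jumps [5]. The dissipative [6] and colored [7] versions of the continuous spontaneous localization (CSL) model lie outside these classes. For oscillators they have been treated after linearization [8,9]. For free particles they have been treated at weak dissipation and short correlation time [10]. Non-Markovian interferometry has also been studied in the limit of a heavy probe [11]. We know of no bound on the error these approximations make in the mirror's visibility.

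Our aim is to calculate the visibility with such a bound, without expanding in the noise strength, the displacement or the correlation time. As is customary, we assume that the moments which appear are finite and that traces may be differentiated.

Our two calculations rest on one inequality, a damped form of the Mandelstam–Tamm bound [12]. Let $Y(s)=\langle\Psi_s|\Psi'_s\rangle$ be an overlap of unit vectors, and suppose that $\dot Y=-\langle\Psi_s|\mathcal K_s|\Psi'_s\rangle$. Put $\bar{\mathcal K}=\langle\Psi|\mathcal K|\Psi\rangle$, assume $\mathrm{Re}\,\bar{\mathcal K}\ge0$, and define

$$v=\|(\mathcal K^\dagger-\bar{\mathcal K}^*)\Psi\|,\qquad \varepsilon=\int_0^tv\,ds,\qquad y(t)=Y(0)\,e^{-\int_0^t\bar{\mathcal K}\,ds}.$$

The part of $\Psi'$ orthogonal to $\Psi$ has norm $(1-|Y|^2)^{1/2}$, so

$$|\dot Y+\bar{\mathcal K}Y|\le v\sqrt{1-|Y|^2}. \tag{3}$$

It follows that

$$|Y(t)-y(t)|\le\varepsilon,\qquad \big|\arccos|Y(t)|-\arccos|y(t)|\big|\le\varepsilon. \tag{4}$$

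The first bound is obtained by variation of constants. For the second, multiply $Y$ and $y$ by a constant slightly below 1, which preserves (3) and avoids the singular point of the arccosine. Then $\theta=\arccos|Y|$ obeys $|\dot\theta-\mathrm{Re}\,\bar{\mathcal K}\cot\theta|\le v$ almost everywhere, while $\theta_0=\arccos|y|$ obeys $\dot\theta_0=\mathrm{Re}\,\bar{\mathcal K}\cot\theta_0$. Since the cotangent decreases, $|\theta-\theta_0|$ grows at a rate at most $v$. Letting the constant tend to 1 completes the proof.

The second bound is the useful one for weak decoherence. If $|y|=e^{-\Lambda}$ with $\Lambda\ll1$, it fixes the loss to good relative accuracy as soon as $\varepsilon\ll\sqrt{2\Lambda}$. For any $\Lambda$, the inequality $\arccos e^{-\Lambda}\le\sqrt{2\Lambda}$ gives

$$1-|Y|\le\tfrac12\big(\sqrt{2\Lambda}+\varepsilon\big)^2. \tag{5}$$

We first treat Markovian dynamics:

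$$\dot\rho_{OD}=-\frac i\hbar\big(H^A\rho_{OD}-\rho_{OD}H^B\big)+\mathcal D\rho_{OD},$$

$$\mathcal D\rho=-\frac i\hbar[V,\rho]+\sum_k\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big). \tag{6}$$

The operators $V=V^\dagger$ and $L_k$ are arbitrary. They may describe anharmonicity, and may also act on auxiliary systems. The initial state $\rho_0=\rho_{OD}(0)$ is arbitrary too. We denote by $\langle\cdot\rangle_s$ the average at time $s$ in branch $B$, where the photon does not touch the mirror.

Let $W=e^{i(bq-ap)/\hbar}$ be the displacement by $(a,b)$ in phase space, and write $\tilde A=W^\dagger AW$. The adjoint generator satisfies $\mathcal D^*(W^\dagger)=-KW^\dagger$, where

$$K(a,b)=\frac i\hbar(\tilde V-V)+\sum_k\Big(\tfrac12L_k^\dagger L_k+\tfrac12\tilde L_k^\dagger\tilde L_k-L_k^\dagger\tilde L_k\Big). \tag{7}$$

The Hermitian part of $K$ is $\frac12\sum_k(\tilde L_k-L_k)^\dagger(\tilde L_k-L_k)\ge0$.

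As in the method of characteristics [3], let $W_s$ follow a classical path that ends at the origin:

$$\dot a=\frac bM+g_1,\qquad \dot b=F-M\omega^2a-g_2,\qquad a(t)=b(t)=0. \tag{8}$$

The real functions $g_1(s)$ and $g_2(s)$ are free, and serve to absorb friction and frequency shifts. With $Q=q+a/2$ and $P=p+b/2$, one has

$$\partial_sW^\dagger=-\frac i\hbar(\dot bQ-\dot aP)W^\dagger,\qquad \tilde H^B-H^B=\frac{bP}M+M\omega^2aQ,\qquad \tilde q=Q+\frac a2.$$

Hence $Y(s)=\mathrm{Tr}[W_s^\dagger\rho_{OD}(s)]$ obeys $\dot Y=-\mathrm{Tr}[\mathcal K_sW_s^\dagger\rho_{OD}]$, with

$$\mathcal K_s=K_s-\frac{iFa}{2\hbar},\qquad K_s=K(a,b)-\frac i\hbar(g_1P+g_2Q). \tag{9}$$

Purifying the joint state at time $s$ gives unit vectors $\Psi_A,\Psi_B$ such that $\rho_{OD}$ is a partial trace of $|\Psi_A\rangle\langle\Psi_B|$. We can therefore apply (4) with $\Psi=\Psi_B$ and $\Psi'=W^\dagger\Psi_A$. Since $Y(t)=f(t)$, we obtain our first result:

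$$\boxed{\;|f-f_*|\le\varepsilon,\qquad\big|\arccos\nu-\arccos|f_*|\big|\le\varepsilon,\;} \tag{10}$$

where

$$f_*=\mathrm{Tr}[W_0^\dagger\rho_0]\,\exp\int_0^t\Big(\frac{iFa}{2\hbar}-\langle K_s\rangle_s\Big)ds,\qquad \varepsilon=\int_0^t\sqrt{\langle K_sK_s^\dagger\rangle_s-|\langle K_s\rangle_s|^2}\;ds. \tag{11}$$

The formula is exact whenever $K_s$ is a number. For $L=\sqrt\eta\,q$ and $g_1=g_2=0$ we have $K=\eta a^2/2$ and

$$a(s)=\tfrac12\ell\,[1-\cos\omega(t-s)], \tag{12}$$

and (11) reduces to (2). Random displacements of any distribution also contribute a number to $K$. The friction term $-(i\gamma/2\hbar)[q,\{p,\rho\}]$ contributes $i\gamma aP/\hbar$, which is removed by $g_1=\gamma a$. Thus $\varepsilon=0$ for the models of [2,3,5] and for their sums, in agreement with the known solvability of quasi-free dynamics [13].

Beyond that class, consider translation-covariant jumps $L_k=e^{ikq}l_k(p)$ [14], which describe gas collisions and dissipative collapse. For real $l_k$,

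$$K=\int dk\,\Big\{\tfrac12\big[l_k(p+b)-l_k(p)\big]^2+l_k(p)\,l_k(p+b)\,(1-e^{ika})\Big\}. \tag{13}$$

Both the exponent and the error in (11) then require only the momentum distribution of the mirror without the photon.

The angular bound in (10) can be attained. Take $V=-F_0q\sigma_z$, where $\sigma_z=\pm1$ is a static two-level defect with equal populations. Then $K=-iF_0a\sigma_z/\hbar$, so $|f_*(T)|=1$ and $\varepsilon=F_0\ell T/2\hbar$. Solving separately for each value of $\sigma_z$ gives $\nu(T)=|\cos\varepsilon|$.

We next treat noise with memory. Add to both Hamiltonians (1) the term $\hbar\Phi(q,s)$, where $\Phi$ is a Hermitian free Bose field in the interaction picture. Its initial state is a centered Gaussian state, uncorrelated with the mirror, and

$$\tfrac12\langle\{\Phi(x,s),\Phi(x',s')\}\rangle=\int dk\,d\Omega\;\mathcal S(k,\Omega)\,e^{ik(x-x')-i\Omega(s-s')},$$

$$[\Phi(x,s),\Phi(x',s')]=iC(x-x',s-s'). \tag{14}$$

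The function $C$ carries the dissipation. The case $C=0$ is a classical random potential.

Purify the initial state, and let $\Psi_A,\Psi_B$ be its two evolutions. Along the path (12), the identities preceding (9) show that $W_s^\dagger\Psi_A$ evolves with the Hamiltonian $H^B+\hbar\Phi(q+a,s)-Fa/2$. We now make a transformation of polaron type [15], which inserts the relative phase still to be accumulated:

$$\varphi_s(x)=\int_s^t\big[\Phi(x+a(s'),s')-\Phi(x,s')\big]ds',\qquad O_s=e^{-i\varphi_s(q)}.$$

The overlap $Y=\langle\Psi_B|O_sW_s^\dagger|\Psi_A\rangle$ ends at $Y(t)=f(t)$. By homogeneity it starts at $Y(0)=e^{-\Lambda}\,\mathrm{Tr}[W_0^\dagger\rho_0]$, where

$$\Lambda=\tfrac12\langle\varphi_0^2\rangle=\frac12\int dk\,d\Omega\;\mathcal S(k,\Omega)\left|\int_0^t\big(e^{ika(s)}-1\big)e^{-i\Omega s}ds\right|^2. \tag{15}$$

Field commutators are numbers that depend only on differences of position. Therefore $\partial_sO+i\Phi(q,s)O-iO\Phi(q+a,s)$ equals an imaginary number times $O$, and only the kinetic energy remains.

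Primes on fields will denote $\partial_x$. We have $OpO^\dagger=p+\hbar h(q)$, where $h=\varphi'-\frac i2[\varphi,\varphi']$ differs from $\varphi'$ by a real number. Up to an imaginary number,

$$\mathcal K=\frac i{2M}\big(\{p,h\}+\hbar h^2\big).$$

Thus $\mathrm{Re}\,\bar{\mathcal K}=0$, and $\{p,h\}=2hp-i\hbar h'$ gives

$$Mv\le\|h\,p\,\Psi_B\|+\tfrac\hbar2\|h'\Psi_B\|+\tfrac\hbar2\|h^2\Psi_B\|. \tag{16}$$

The difficulty is that $\Psi_B$ correlates the field with the point $q$ at which it is evaluated. We bound (16) in terms of the free field and three moments of the mirror without the photon. Choose $X$ and $\Pi$ such that, throughout $[0,t]$,

$$\|p^2\Psi_B\|\le\Pi^2,\qquad\|q^3\Psi_B\|\le X^3,\qquad\|q^3p\,\Psi_B\|\le X^3\Pi. \tag{17}$$

From the free field define

$$\mu_j=\max_s\big\langle(\partial_x^j\varphi_s)^2\big\rangle^{1/2},\qquad R_j=\ell\int_0^t\tau\,\sup_x\big|\partial_x^{j+1}C(x,\tau)\big|\,d\tau,$$

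$$z_1=\mu_1(1+\mu_0)+R_1,\qquad z_{2,3}=\mu_{2,3}+R_{2,3},\qquad Z_j=z_j+6Xz_{j+1}. \tag{18}$$

The term $\mu_0\mu_1$ bounds $\frac12|[\varphi,\varphi']|$, by the uncertainty relation.

First fix $x$. Let each of $B_1,\dots,B_n$ be one of $h(x),h'(x),h''(x)$, with index $j_i=1,2,3$ respectively. The commutator $[B_i,\Phi(q,s')]$ is a function of $q$ alone, so it commutes with every $B$. By the mean value theorem and $|a|\le\ell$, its norm integrated over $0<s'<s$ is at most $R_{j_i}$.

Write $\Psi_B=U\Psi_0$. A nested commutator of several $B$'s with $U$ is a time-ordered integral with one such insertion for each $B$. Its norm is thus at most the product of the corresponding $R$'s. Commute all the $B$'s through $U$, and bound those that reach $\Psi_0$ by Wick's theorem and the Cauchy–Schwarz inequality. This gives

$$\|B_1\cdots B_n\Psi_B\|\le\sqrt{(2n-1)!!}\;\prod_iz_{j_i}. \tag{19}$$

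For a Hermitian field operator $A(x)$, put $\|A\|_*=\sup_x\|A(x)^4\Psi_B\|^{1/4}$. Equation (19) with $n=4$ and $n=8$ yields

$$\|\partial_x^{j-1}h\|_*\le2z_j,\qquad\|h^2\|_*\le8z_1^2,\qquad\|(h^2)'\|_*\le16z_1z_2. \tag{20}$$

To replace $x$ by $q$, write $A(q)=A(0)+\int A'(x)E_x\,dx$. Here $E_x$ is the projector onto $q>x$ if $x>0$, and minus the projector onto $q<x$ if $x<0$. Fields at a fixed point commute with mirror operators. For $n=0,1$, two uses of Cauchy–Schwarz and then (17) give

$$\|A'(x)E_xp^n\Psi_B\|^2\le\|A'(x)^4\Psi_B\|^{1/2}\,\|p^{2n}\Psi_B\|^{1/2}\,\|E_xp^n\Psi_B\|\le\|A'\|_*^2\,\Pi^{2n}\min\!\Big(1,\frac X{|x|}\Big)^{3}.$$

The term $A(0)$ is treated in the same way, without the projector. Since $\int\min(1,X/|x|)^{3/2}dx=6X$,

$$\|A(q)\,p^n\Psi_B\|\le\Pi^n\big(\|A\|_*+6X\|A'\|_*\big). \tag{21}$$

By (20) and (21), the three norms in (16) are at most $2\Pi Z_1$, $2Z_2$ and $8Z_1^2$. Equation (4) now gives our second result:

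$$\boxed{\;\Big|\arccos\nu-\arccos\big(e^{-\Lambda}\,|\mathrm{Tr}[W_0^\dagger\rho_0]|\big)\Big|\le\frac tM\big(2\Pi Z_1+\hbar Z_2+4\hbar Z_1^2\big).\;} \tag{22}$$

This should be compared with the usual heuristic procedure, which evaluates the Feynman–Vernon influence functional [16] on the two unperturbed trajectories. That procedure gives the exponent (15). Equation (22) bounds everything it omits: recoil, friction and the spread of the wave packet. The noise enters only through its time integrals, so for classical noise the bound stays finite as the correlation time tends to zero. In the limit of a classical uniform force, all the $Z_j$ vanish and the formula is exact.

Outside the solvable cases, (10) and (22) are enclosures of the visibility, not closed-form solutions. Neither covers the combined colored and dissipative model of [10], which has both memory and a momentum-dependent coupling. We now turn to two applications.

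*Application 1: dissipative and colored collapse models.* We use the parameters of [2]. The mirror is a cube of side $S=10^{-5}$ m containing $N=3\times10^{15}$ nucleons of mass $m_0$, so $M=5\times10^{-12}$ kg. Also $T=2\times10^{-3}$ s and $\ell=10^{-13}$ m. The CSL length is $r=10^{-7}$ m, and $\eta=0.6\times10^{21}\,\mathrm{s^{-1}m^{-2}}$, giving $\Lambda_0\simeq2.3\times10^{-9}$.

We take $t=T$ and the path (12). Then $W_0=1$ and

$$\int_0^Ta\,ds=\frac{\ell T}2,\qquad\int_0^Ta^2ds=\frac{3\ell^2T}8,\qquad\int_0^Tb^2ds=\frac{M^2\omega^2\ell^2T}8.$$

Dissipative CSL at noise temperature $T_c$ is of the form (13). For a rigid cube with no transverse momentum, the generator of [6,8] has

$$l_k(p)=\sqrt{w(k)}\;e^{-(ck+up)^2/2},\qquad w(k)=w_c\,\frac{4\sin^2(kS/2)}{k^2},$$

$$c=(1+\zeta)r,\qquad u=\frac{2\zeta r}{N\hbar},\qquad\zeta=\frac{\hbar^2}{8m_0k_BT_cr^2}. \tag{23}$$

The transverse integrations give $w_c\propto I(c)^2$, where $I(c)=\int4k^{-2}\sin^2(kS/2)\,e^{-c^2k^2}dk$. Ordinary CSL is the case $\zeta=0$, for which $\eta=2\sqrt\pi\,w_r/r$. Here and below we omit relative corrections smaller than $e^{-600}$.

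The function $I$ decreases, $I(c)\le\sqrt\pi S^2/c$, and $I(r)\ge2\pi S-4\sqrt\pi\,r$. Hence

$$w_c\le w_r\min\!\Big(1,\frac{S^2}{12c^2}\Big),\qquad u\le\frac{2c}{N\hbar}.$$

For all $p$ and $T_c$ it follows that

$$\int k^2l_k^2\,dk\le\frac{2\sqrt\pi\,w_c}{c}\big(1+e^{-S^2/4c^2}\big)\le\eta,$$

$$\int\sup_p(\partial_pl_k)^2dk=\frac{2\pi Sw_cu^2}{e}\le\frac{\sqrt\pi\,\eta\,rS^3}{3eN^2\hbar^2}\equiv\eta'. \tag{24}$$

Numerically, $M^2\omega^2\eta'<0.055\,\eta$. Since $l_k(p)l_k(p+b)=e^{-u^2b^2/4}\,l_k(P)^2$, Eq. (13) gives $0\le\mathrm{Re}\,K\le\frac12(\eta a^2+\eta'b^2)$. The exponent in (11) therefore satisfies

$$\Lambda=\int_0^T\mathrm{Re}\langle K\rangle_s\,ds\le1.02\,\Lambda_0.$$

For the imaginary part, pair $k$ with $-k$ and use $|w\sin ka|\le4w_c|a/k|$, together with

$$\int_0^\infty\big|e^{-(z-y)^2}-e^{-(z+y)^2}\big|\frac{dz}z=2\sqrt\pi\,e^{-y^2}\int_0^{|y|}e^{x^2}dx\le2\sqrt\pi\,|y|.$$

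The result is

$$|\mathrm{Im}\,K|\le8\sqrt\pi\,w_cu\,|aP|\le\frac{4\,\eta\,rS}{\sqrt3\,N\hbar}\,|aP|. \tag{25}$$

It remains to bound $P$. The mean force $\int\hbar k\,l_k^2\,dk$ opposes $p$, so $\mathcal D^*(p^2)\le\hbar^2\eta$. Also $\mathcal D^*(q^2)=\hbar^2\int(\partial_pl_k)^2dk\le\hbar^2\eta'$. The mirror thus gains less than $10^{-8}\hbar\omega$ in one period.

Suppose its initial mean energy is at most $k_B\times2$ mK, the temperature envisaged in [1]. Then $\langle P^2\rangle^{1/2}/M<1.1\times10^{-7}$ m/s, and (11), (24) and (25) give $\varepsilon<4\times10^{-3}\sqrt{2\Lambda_0}$. By (5),

$$1-\nu(T)<1.03\,\Lambda_0\qquad\text{for every }T_c>0. \tag{26}$$

When $\ell\ll c$ and $u|p|\ll1$, expansion of (13) gives

$$\Lambda\simeq\frac{\ell^2T}{16}\left[3+\Big(\frac{(1+\zeta)\hbar\omega}{4k_BT_c}\Big)^2\right]\int k^2l_k(0)^2dk,$$

as expected from the linearized generator of [8]. The second condition fails as $T_c\to0$, whereas (26) continues to hold.

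Colored CSL acts on the statistical operator as a classical Gaussian potential [7]. Thus $C=0$ and

$$\mathcal S(k,\Omega)=w(k)\,e^{-r^2k^2}\,\frac{D(\Omega)}{2\pi},$$

with $w$ taken at $\zeta=0$ and with any even cutoff function $0\le D\le1$. Plancherel's theorem and $|e^{ika}-1|\le|ka|$ give

$$\Lambda\le\Lambda_0,\qquad\mu_j^2\le2\Lambda_0\,\frac{(2j-1)!!}{(2r^2)^j}.$$

Here we assume, rather than derive, that the mirror stays cold: (17) is to hold with $X=10^{-10}$ m and $\Pi/M=1.1\times10^{-7}$ m/s. These values exceed the thermal ones at 2 mK, and the condition can be checked without the photon. The right side of (22) is then below $4\times10^{-3}\sqrt{2\Lambda_0}$, so

$$1-\nu(T)<1.01\,\Lambda_0\qquad\text{for every cutoff }D. \tag{27}$$

For example, take $D=(1+\Omega^2\tau^2)^{-1}$. To leading order in $\ell/r$, Eq. (15) gives

$$\frac\Lambda{\Lambda_0}=1-\frac\vartheta3-\frac{2\tau\vartheta^2}{3T}\big(1-e^{-T/\tau}\big),\qquad\vartheta=\frac{\omega^2\tau^2}{1+\omega^2\tau^2}.$$

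The conclusion of [2], that conventional CSL changes the visibility by less than one part in $10^8$, therefore holds for both extensions without linearization.

*Application 2: arbitrary thermal environments.* To attribute a loss of visibility to collapse, one must exclude the environment, whose microscopic form is rarely known. Equilibrium alone turns out to give a bound.

Let $H_0$ be any Hamiltonian of mirror and environment. Put $H_\lambda=H_0-\lambda Fq$ for $0\le\lambda\le1$, and assume finite partition functions at inverse temperature $\beta$. Shift each $H_\lambda$ by its free energy, so that its Gibbs state is $\rho_\lambda=e^{-\beta H_\lambda}$. This changes only the phase of $f$, and makes $\partial_\lambda H_\lambda=-F\,\delta q$, where $\delta q=q-\langle q\rangle_\lambda$. If the system is in equilibrium when the photon arrives,

$$\nu(t)=\big|\mathrm{Tr}\big[e^{-iH_1t/\hbar}\rho_0\,e^{iH_0t/\hbar}\big]\big|.$$

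Let $E_n$ and $\pi_n$ be the eigenvalues of $H_\lambda$ and $\rho_\lambda$. The equilibrium position spectrum is

$$J_\lambda(\Omega)=\sum_{m,n}\tfrac12(\pi_m+\pi_n)\,|\delta q_{mn}|^2\;\delta\Big(\Omega-\frac{E_m-E_n}\hbar\Big).$$

With $x=\beta\hbar\Omega/2$, the static susceptibility is

$$\chi_\lambda=F^{-1}\partial_\lambda\langle q\rangle_\lambda=\beta\int J_\lambda\,\frac{\tanh x}x\,d\Omega.$$

This sum rule and the fluctuation–dissipation theorem determine $J_\lambda$ from $\beta$ and the linear response under the static load $\lambda F$. A Gaussian model would predict the decoherence exponent

$$\Lambda^{(\lambda)}(t)=\frac{F^2}{\hbar^2}\int J_\lambda(\Omega)\,\frac{1-\cos\Omega t}{\Omega^2}\,d\Omega. \tag{28}$$

Differentiating the actual evolution with respect to $\lambda$ would introduce nonequilibrium correlations. To avoid them, consider the Hilbert–Schmidt unit vectors

$$\Xi_\lambda(t)=e^{-(\beta/2+it/\hbar)H_\lambda}.$$

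The length of this curve in $\lambda$ is a real-time analogue of thermodynamic length [17]. In the eigenbasis of $H_\lambda$,

$$\|\partial_\lambda\Xi_\lambda\|^2=F^2\sum_{m,n}|\delta q_{mn}|^2\,\frac{\pi_m+\pi_n-2\sqrt{\pi_m\pi_n}\,\cos[(E_m-E_n)t/\hbar]}{(E_m-E_n)^2}=\frac{2F^2}{\hbar^2}\int J_\lambda\,\frac{1-\mathrm{sech}\,x\,\cos\Omega t}{\Omega^2}\,d\Omega,$$

where degenerate terms are understood as limits. The last numerator is at most $(1-\cos\Omega t)+(1-\mathrm{sech}\,x)$. Moreover, $1-\mathrm{sech}\,x=\tanh x\tanh(x/2)\le\frac12x\tanh x$. Hence

$$\|\partial_\lambda\Xi_\lambda(t)\|^2\le2\Lambda^{(\lambda)}(t)+\tfrac14\beta F^2\chi_\lambda. \tag{29}$$

Define

$$\bar\Lambda(t)=\int_0^1\Lambda^{(\lambda)}(t)\,d\lambda,\qquad\Delta^2=\tfrac14\beta F\big(\langle q\rangle_1-\langle q\rangle_0\big).$$

By (29) and Cauchy–Schwarz, the angle between the rays of $\Xi_0(t)$ and $\Xi_1(t)$ is at most $(2\bar\Lambda+\Delta^2)^{1/2}$. The angle between $\Xi_1(t)$ and $e^{-iH_1t/\hbar}\rho_0^{1/2}$ equals that between $\Xi_1(0)$ and $\Xi_0(0)$, and so is at most $\Delta$. Finally, the angle between $e^{-iH_1t/\hbar}\rho_0^{1/2}$ and $\Xi_0(t)$ is $\arccos\nu$. The triangle inequality gives our third result:

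$$\boxed{\;\arccos\nu(t)\le\sqrt{2\bar\Lambda(t)+\Delta^2}+\Delta.\;} \tag{30}$$

It holds at any coupling strength, for any memory and statistics of the environment, and for any mirror potential.

The coefficient of $\bar\Lambda$ cannot be reduced. For the two-level defect considered earlier, $\arccos\nu(T)=\varepsilon$ when $\varepsilon\le\pi/2$. Only the static part of $J_\lambda$ contributes at $t=T$, and it gives $2\bar\Lambda(T)\le\varepsilon^2$. Since $\Delta\to0$ as $\beta\to0$, Eq. (30) becomes an equality in that limit.

For weak Ohmic damping at high temperature, $\bar\Lambda(T)$ reduces to the exponent $\frac3{16}\eta\ell^2T$ of Eq. (2), with $\eta=2M\gamma/\beta\hbar^2$. That exponent therefore limits the loss for every equilibrium environment with the same linear response.

The bound is most useful at high temperature. With static displacement $\ell/2$ at 2 mK, one has $\Delta\simeq1.1\times10^{-3}$. If response measurements give $\bar\Lambda(T)=0.1$, the Gaussian prediction is $\nu=0.905$, and (30) shows that no equilibrium environment can bring the visibility below $0.901$. Within the coupling model (1), a lower value would require nonequilibrium noise or a departure from unitary quantum mechanics.

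---

[1] W. Marshall, C. Simon, R. Penrose and D. Bouwmeester, *Phys. Rev. Lett.* **91**, 130401 (2003).

[2] A. Bassi, E. Ippoliti and S. L. Adler, *Phys. Rev. Lett.* **94**, 030401 (2005), quant-ph/0406108. Details are in quant-ph/0407084.

[3] J. Z. Bernád, L. Diósi and T. Geszti, *Phys. Rev. Lett.* **97**, 250404 (2006).

[4] L. Braccini, S. Bose and A. Serafini, arXiv:2510.01156.

[5] S. Nimmrichter and K. Hornberger, *Phys. Rev. Lett.* **110**, 160403 (2013).

[6] A. Smirne and A. Bassi, *Sci. Rep.* **5**, 12518 (2015).

[7] S. L. Adler and A. Bassi, *J. Phys. A* **40**, 15083 (2007). For the representation by a random Hamiltonian see also L. Diósi and L. Ferialdi, *Phys. Rev. Lett.* **113**, 200403 (2014).

[8] J. Nobakht, M. Carlesso, S. Donadi, M. Paternostro and A. Bassi, arXiv:1808.01143.

[9] M. Carlesso, L. Ferialdi and A. Bassi, arXiv:1805.10100.

[10] M. Toroš, G. Gasbarri and A. Bassi, arXiv:1601.03672; M. Toroš and A. Bassi, arXiv:1601.02931.

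[11] L. Badurina and K. M. Zurek, arXiv:2610.36044.

[12] L. Mandelstam and I. Tamm, *J. Phys. (USSR)* **9**, 249 (1945). The version for the overlap of two unitary evolutions is reviewed by T. Gorin, T. Prosen, T. H. Seligman and M. Žnidarič, quant-ph/0607050, Sec. 2.4.

[13] A. Barchielli and R. F. Werner, *Hybrid quantum-classical systems: quasi-free Markovian dynamics* (2023), and references therein.

[14] A. S. Holevo, *Rep. Math. Phys.* **32**, 211 (1993); B. Vacchini and K. Hornberger, *Phys. Rep.* **478**, 71 (2009).

[15] I. G. Lang and Yu. A. Firsov, *Sov. Phys. JETP* **16**, 1301 (1963).

[16] R. P. Feynman and F. L. Vernon, *Ann. Phys. (N.Y.)* **24**, 118 (1963).

[17] G. E. Crooks, *Phys. Rev. Lett.* **99**, 100602 (2007).
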